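# Reading the rate split off the code: a short proof of the one-bit theorem for the compound interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raja, Prabhakaran and Viswanath proved that multilevel superposition coding with Gaussian codebooks comes within one bit of the capacity region of every finite-state compound two-user Gaussian interference channel. We give a short proof. Given any reliable code, we take the information that it reveals at each interference strength as the cumulative layer rates of a superposition code. Two applications of the chain rule show that these rates meet every decoding constraint to within one bit. No Fourier–Motzkin elimination or linear programming duality is needed, and the argument is the same for any number of states.

## 1. The theorem

Logarithms are to base 2, $x^+=\max(x,0)$, and $\bar k=3-k$ is the user other than $k\in\{1,2\}$.

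Receiver $k$ has a finite set $\mathcal A_k\subset\mathbb C^2$ of states. In state $(a,b)$ it observes
$$Y=aX_k+bX_{\bar k}+Z\in\mathbb C^n,$$
where $Z$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The state is fixed over the block. The receiver knows it and the transmitters do not. A joint uncertainty set for all four gains reduces to this model, because each receiver's error probability depends only on its own two gains.

The transmit powers are absorbed into the gains, so codewords satisfy $\|x\|^2\le n$. In [1] the power constraint is written for every initial segment of a codeword. Our converse assumes only the block constraint, and our codes meet the stronger one.

The messages are independent and uniform. A pair $(R_1,R_2)\ge0$ is *achievable* if, for every $\varepsilon>0$, some code of some length $n$ has at least $2^{n(R_k-\varepsilon)}$ messages for user $k$ and error probability at most $\varepsilon$ at each receiver in each state. The capacity region $\mathcal C$ is the set of achievable pairs.

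The *levels* of user $k$ are zero and the interference-to-noise ratios that it can cause:
$$G_k=\{0\}\cup\{|b|^2:(a,b)\in\mathcal A_{\bar k}\}.$$
A *profile* is a nondecreasing function $t_k:G_k\to[0,\infty)$ with $t_k(0)=0$. Let $\mathcal O$ be the set of pairs $(R_1,R_2)\ge0$ for which there are profiles $t_1,t_2$ such that
$$R_k-t_k(u)+t_{\bar k}(s)-t_{\bar k}(v)\ \le\ \log\Big(1+\frac{|a|^2}{1+u}+\frac{|b|^2}{1+v}\Big)\tag{1}$$
for $k=1,2$, all $(a,b)\in\mathcal A_k$, all $u\in G_k$, and all $v\in G_{\bar k}$ with $v\le s:=|b|^2$. Put
$$\delta_k=\max_{(a,b)\in\mathcal A_k}\log\Big(1+\frac{|b|^2}{1+|b|^2}\Big)<1 .$$

**Theorem 1.**

(a) $\mathcal C\subseteq\mathcal O$.

(b) If $(R_1,R_2)\in\mathcal O$, then $\big((R_1-\delta_1)^+,(R_2-\delta_2)^+\big)$ is achievable by Gaussian superposition coding without time sharing. Transmitter $k$ uses $|G_k|\le|\mathcal A_{\bar k}|+1$ layers, whose powers depend only on $G_k$. A receiver in state $(a,b)$ decodes its message jointly with the interfering layers up to level $|b|^2$, and treats the remaining layers as noise.

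In particular, this scheme is within one bit per user of the capacity region. That is the main theorem of [1].

## 2. Previous work and what is new

For a single state, Etkin, Tse and Wang [2] proved the one-bit gap for the Han–Kobayashi scheme [3, 4]. Telatar and Tse [5] extended it to a class of channels that includes the deterministic channels of El Gamal and Costa [6]. These proofs work with the inner bound after the split rates have been eliminated, and find a converse for each remaining inequality.

The compound theorem is due to Raja, Prabhakaran and Viswanath [1], and theirs is the only proof of it that I know. They replace elimination by duality. For two states, the arXiv version proceeds as follows:

1. List 30 decoding constraints.
2. Allow negative split rates, and show how to repair them.
3. Describe the projected region by a dual linear program in 32 variables.
4. Combine 30 genie-aided bounds with the dual weights, using the dual constraints to cancel the multi-letter entropies.
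5. Optimize over input distributions.

The case of more than two states is given there in outline.

**What is new** is a converse that keeps the split rates and says what they are. For an arbitrary code we set
$$t_k(u)=\tfrac1n\, I\big(X_k;\sqrt u\,X_k+Z\big).\tag{2}$$
The multi-letter terms that had to be cancelled now serve as the layer rates. Those rates are nonnegative by data processing. The inner and outer bounds become the same inequality (1), up to $\delta_k$, so nothing has to be projected, dualized, cancelled or repaired.

The closest precedent is Bresler and Tse [7, §4]. They derive the common/private split from an arbitrary code for the single-state linear deterministic channel, and pass to the Gaussian channel through a 42-bit approximation. Bandemer and El Gamal [8] use the quantity (2) to measure the disturbance caused by a code.

The code ensemble below is that of [1]. So is the idea of matching side information to error events. The use of independent copies of the interference comes from [5], and the error estimate is the standard random-coding union bound (see [9]).

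Sections 3 and 4 are the whole proof of Theorem 1. They use only textbook information inequalities and the law of large numbers. Section 5 proves the abstract $N$-state theorem of [1] by the same argument, and Section 6 records two by-products.

## 3. Proof of Theorem 1(a)

Let $(R_1,R_2)\in\mathcal C$ and $\varepsilon>0$. By Fano's inequality there is a code whose independent codewords $X_1,X_2$ satisfy $I(X_k;Y)\ge n(R_k-\varepsilon)$ in every state of receiver $k$.

Define $t_k$ by (2). Then $0\le t_k(u)\le\log(1+u)$. Also $t_k$ is nondecreasing, because a weaker observation can be simulated from a stronger one by scaling it and adding noise. So $t_k$ is a profile.

By symmetry take $k=1$, and fix $a,b,s,u,v$ as in (1). With independent copies $Z',Z''$ of $Z$, put
$$S=bX_2+Z,\qquad Y=aX_1+S,\qquad U=\sqrt u\,X_1+Z',\qquad V=\sqrt v\,X_2+Z''.$$
The pair $(X_1,U)$ is independent of $(X_2,S,V)$. Given $X_1$, the vectors $Y$ and $S$ determine each other. Hence
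$$n(R_1-\varepsilon)\le I(X_1;Y,U,V)=n\,t_1(u)+I(X_1;Y\mid U,V),$$
$$n\,t_2(s)\le I(X_2;S,V)=n\,t_2(v)+I(X_2;Y\mid X_1,U,V).$$
Adding the two lines gives
$$n\big(R_1-\varepsilon-t_1(u)+t_2(s)-t_2(v)\big)\le I(X_1,X_2;Y\mid U,V).\tag{3}$$

The right side equals $h(Y\mid U,V)-n\log\pi e$. Subtract from $Y$ a linear function of $(U,V)$:
$$W=Y-\frac{a\sqrt u}{1+u}U-\frac{b\sqrt v}{1+v}V
=a\,\frac{X_1-\sqrt u\,Z'}{1+u}+b\,\frac{X_2-\sqrt v\,Z''}{1+v}+Z.$$
The vectors $X_1,X_2,Z,Z',Z''$ are independent, and each has total variance at most $n$. So the total variance of $W$ is at most $n\sigma^2_{u,v}$, where
$$\sigma^2_{u,v}:=1+\frac{|a|^2}{1+u}+\frac{|b|^2}{1+v}.$$
White Gaussian vectors maximize entropy for a given total variance, so
$$h(Y\mid U,V)\le h(W)\le n\log(\pi e\,\sigma^2_{u,v}).$$

Thus (1) holds with $R_k-\varepsilon$ in place of $R_k$. Let $\varepsilon\to0$ along a sequence on which the bounded profiles converge. ∎

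## 4. Proof of Theorem 1(b)

Let $R_1,R_2,t_1,t_2$ satisfy (1). Fix $\varepsilon>0$ and put $r_k=(R_k-\delta_k-\varepsilon)^+$.

**The code.** A message of user $k$ is a string of $\lfloor nr_k\rfloor$ bits. For $u\in G_k$, its *$u$-prefix* is its first $\lfloor nt_k(u)\rfloor$ bits, or the whole string if the string is shorter. Add a top level $\infty$, whose prefix is the whole string.

For each level $u>0$, with preceding level $u^-$, and for each possible $u$-prefix, draw an independent *layer* in $\mathbb C^n$ with i.i.d. entries
$$\mathcal{CN}\Big(0,\ \frac1{1+u^-}-\frac1{1+u}\Big),\qquad\text{where }\frac1{1+\infty}=0 .$$
A message selects one layer at each level through its prefixes. Let $X_k^u$ be the sum of its layers at levels up to $u$. This sum depends only on the $u$-prefix. The transmitter sends $X_k=X_k^\infty$. The entries of $X_k-X_k^u$ have variance $1/(1+u)$.

**The decoder.** Consider receiver 1 in state $(a,b)$, and let $s=|b|^2$. If $r_1=0$ there is nothing to decode, so assume $r_1=R_1-\delta_1-\varepsilon$.

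A *candidate* is a message of user 1 together with an $s$-prefix of user 2. Its *score* is the conditional density of $Y$ given $(X_1,X_2^s)$, evaluated at the received vector and the candidate's two words. The receiver outputs the message of a candidate with the highest score. Equivalently, it minimizes $\|Y-aX_1-bX_2^s\|$ over candidates.

**The error probability.** Fix the transmitted messages. Let $f_{u,v}$ be the conditional density of $Y$ given $(X_1^u,X_2^v)$, evaluated at the received vector and the transmitted words. The true candidate has score $f_{\infty,s}$. Given $(X_1^u,X_2^v)$, the vector $Y$ is white Gaussian with variance $\sigma_{u,v}^2$ per entry. By the law of large numbers,
$$-\tfrac1n\log f_{u,v}\ \to\ H_{u,v}:=\log(\pi e\,\sigma^2_{u,v})\quad\text{in probability.}\tag{4}$$
Since $\log\sigma^2_{\infty,s}\le\delta_1$, inequality (1) gives, for $u\in G_1$ and $v\le s$,
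$$r_1-t_1(u)+t_2(s)-t_2(v)\le H_{u,v}-H_{\infty,s}-\varepsilon.\tag{5}$$

A candidate with the wrong message has *type* $(u,v)$ if $u\in G_1$ and $v\le s$ are the highest levels at which its two strings have the transmitted prefixes. Its two strings then have at most $\lfloor nr_1\rfloor-\lfloor nt_1(u)\rfloor$ and $\lfloor nt_2(s)\rfloor-\lfloor nt_2(v)\rfloor$ free bits, respectively. By (5), the number of candidates of this type is at most
$$K=4\cdot2^{\,n(H_{u,v}-H_{\infty,s}-\varepsilon)}.$$

Condition on the transmitted layers and on $Y$. A candidate of type $(u,v)$ shares the transmitted layers up to levels $u$ and $v$, and its other layers are fresh draws. Averaging over those draws shows that its expected score is $f_{u,v}$. By Markov's inequality and the union bound, some candidate of this type scores at least as high as the true one with conditional probability at most
$$\min\{1,\ K f_{u,v}/f_{\infty,s}\}.\tag{6}$$
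By (4), $\frac1n\log(Kf_{u,v}/f_{\infty,s})\to-\varepsilon$ in probability. So the expectation of (6) tends to 0. There are finitely many types and states, and receiver 2 is symmetric. The sum of all the error probabilities, averaged over codebooks, therefore tends to 0.

**The power constraint.** Precede every codeword by $\lceil\varepsilon n\rceil$ zeros. By the strong law of large numbers, the transmitted words then meet the power constraint on every initial segment with probability tending to 1. Send the zero word in place of any word that does not. This adds $o(1)$ to the average error.

Hence some admissible pair of codebooks has vanishing error in all states, with rates tending to $r_k/(1+\varepsilon)$. Let $\varepsilon\to0$. ∎

## 5. The abstract $N$-state theorem

The paper [1] also treats the following finite-alphabet model. Each input passes through a memoryless degraded chain
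$$X_k\to S_{k,N}\to\dots\to S_{k,1}.$$
In state $s\in\{1,\dots,N\}$, receiver $k$ observes $Y_{k,s}=\varphi_{k,s}(X_k,S_{\bar k,s})$, where $\varphi_{k,s}$ is injective in its second argument.

Fix a law $\pi=p(q)p(x_1|q)p(x_2|q)$ with $Q$ finite. Obtain $U_{k,N},\dots,U_{k,1}$ by passing $X_k$ through an independent copy of its chain, and let $U_{k,0}$ be constant. Let $\mathcal O(\pi)$ be the set of pairs $(R_1,R_2)\ge0$ for which some profiles on $\{0,\dots,N\}$ satisfy
$$R_k-t_k(u)+t_{\bar k}(s)-t_{\bar k}(v)\le H(Y_{k,s}\mid U_{k,u},U_{\bar k,v},Q)-H(S_{\bar k,s}\mid X_{\bar k})\tag{7}$$
for all $k$ and $s$, all $0\le u\le N$, and all $0\le v\le s$. Put
$$\Delta_k(\pi)=\max_s I(X_{\bar k};S_{\bar k,s}\mid U_{\bar k,s}).$$

**Theorem 2.** We have $\mathcal C\subseteq\bigcup_\pi\mathcal O(\pi)$. If $(R_1,R_2)\in\mathcal O(\pi)$, then $(N+1)$-level superposition coding achieves $\big((R_1-\Delta_1(\pi))^+,(R_2-\Delta_2(\pi))^+\big)$. In particular, for deterministic chains $\Delta_k=0$ and $\mathcal C=\bigcup_\pi\mathcal O(\pi)$.

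*Proof of the converse.* Take a code as in Section 3 and set $t_k(u)=\frac1nI(X_k^n;U_{k,u}^n)$. This is a profile by data processing. The derivation of (3) used only independence and injectivity, so (3) holds with $S=S^n_{2,s}$, $U=U^n_{1,u}$ and $V=U^n_{2,v}$. Its right side is
$$H(Y\mid U,V)-H(S\mid X_2^n)\le\sum_{i=1}^n\big[H(Y_i\mid U_i,V_i)-H(S_i\mid X_{2,i})\big].$$
This sum is $n$ times the right side of (7), with $Q$ a uniformly chosen time index.

The profiles are bounded by the logarithms of the input alphabet sizes. As $\pi$ varies, the vector of right sides of (7) ranges over the convex hull of its values for constant $Q$. Those values form a compact set, so the hull is compact. We may therefore let $\varepsilon\to0$ along a sequence on which both the profiles and this vector converge.

*Proof of achievability.* Use the prefixes of Section 4, with $\Delta_k$ in place of $\delta_k$, and write $U_{k,\infty}=X_k$. Draw a common i.i.d. sequence $Q^n$ as part of the code. For each $u$-prefix, draw a word letter by letter from the law of $U_{k,u}$ given $(U_{k,u^-},Q)$, using the word of its $u^-$-prefix. These words replace the sums $X_k^u$, and probability mass functions given $Q^n$ replace densities.

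A reversed Markov chain is Markov, so the transmitted words have the joint law specified by $\pi$. Thus (4) holds with $H_{u,v}=H(Y_{1,s}\mid U_{1,u},U_{2,v},Q)$. Inequality (5) follows from (7), because
$$H_{\infty,s}=H(S_{2,s}\mid U_{2,s},Q)\le H(S_{2,s}\mid U_{2,s})\le H(S_{2,s}\mid X_2)+\Delta_1 .$$
A candidate of type $(u,v)$ again has expected score $f_{u,v}$, because
$$(U_{1,u},U_{2,v})\to(X_1,U_{2,s},Q)\to Y_{1,s}$$
is a Markov chain for $v\le s$. The count of candidates and the bound (6) are unchanged, so the error probability tends to 0. ∎

**Remark (not needed for the proofs).** For $N=2$, the set $\mathcal O(\pi)$ is exactly the outer region written out in [1]. That region consists of the pairs $R\ge0$ that satisfy every nonnegative combination of the inequalities (7) in which the $t$'s cancel. By Farkas' lemma, these are the pairs for which (7) has a real solution with $t_k(0)=0$, not necessarily monotone.

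Replace such a solution by the profiles $\tilde t_k(u)=(\min_{w\ge u}t_k(w))^+$. Each new left side, at $(u,v)$, is at most an old left side at some $(u',v')$ with $u'\ge u$ and $v\le v'\le s$. The right side of (7) is nonincreasing in $u$ and $v$, so (7) still holds.

## 6. Two by-products

### More users

Suppose there are any number of users, and each receiver $k$ hears exactly one interferer $\bar k\ne k$. Let $G_j$ consist of 0 and all the values $|b|^2$ at which user $j$ can be heard as an interferer. Define $\mathcal O$ by imposing (1) for every $k$.

**Corollary 3.** Theorem 1 holds for such networks, with $|G_j|$ layers at transmitter $j$.

*Proof.* The profile (2) and the codebook are defined for each transmitter separately. Every other step concerns one receiver and the two transmitters that it hears. ∎

In particular, the capacity region of the cyclic Gaussian interference channel is determined to within one bit per user for all gains. Zhou and Yu [10] obtained two bits in the weak regime ($1\frac12$ for three users) and the exact region in the strong regime. They left the mixed regime open.

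### A continuum of states

The paper [1] asks whether finitely many layers suffice for a continuum of cross gains. Raja and Viswanath [11] note that finer and finer quantization brings the gap arbitrarily close to one bit. For bounded state sets, a fixed finite number of layers attains one bit.

**Corollary 4.** Let $\mathcal A_1,\mathcal A_2$ be arbitrary bounded sets, and let $B_k=\sup\{|b|^2:(a,b)\in\mathcal A_{\bar k}\}$. Gaussian superposition coding with $\lfloor B_k\rfloor+1$ layers at transmitter $k$ is within one bit per user of the capacity region.

*Proof.* Use $G_k=\{0,1,\dots,\lfloor B_k\rfloor\}$, $s=\lfloor|b|^2\rfloor$ and $\delta_k=1$. Section 3 needs only $s\le|b|^2$. Section 4 needs only $\sigma^2_{\infty,s}=1+|b|^2/(1+s)\le2$. Both conditions hold, so it remains to find one code that works in all states.

The two sides of (4) differ by $(T/n-1)\log e$, where $T$ is a sum of $n$ independent unit exponential variables, whatever the state. By Chernoff's bound, the expectation of (6) is exponentially small in $n$, uniformly over states.

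Choose a $1/n$-net in each $\mathcal A_k$, with $O(n^4)$ points. The sum of the average error probabilities over both nets still tends to 0. As in Section 4, some admissible code has vanishing maximal error over the net points.

In any other state, use the decoder of the nearest net point. Given the messages, the two output laws are Gaussian with identity covariance, and their means are $O(n^{-1/2})$ apart. Their total variation distance tends to 0 uniformly, and hence so does the error probability. ∎
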